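\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}^{\dagger}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\phi}{\varphi}
\renewcommand{\qedsymbol}{$\mathit{QED}$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{Solutions of $p$-adic differential equations with Frobenius structure:\\ The exact growth of denominators}
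\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the shape of the Newton polygon of an unbounded solution of a $p$-adic differential equation with Frobenius structure, in any rank, over a finite extension of $\Q_p$. The theory of logarithmic growth gives the order of magnitude of the denominators of such a solution. We prove an exact formula: the first coefficient of valuation at most $-(dm+i)$ has index $\alpha_iq^{hm}+\beta_i$ for all large $m$, with $\alpha_i$ and $\beta_i$ rational. This gives the number and the valuations of all but finitely many zeros. For equations of geometric origin, we also show that the renormalized coefficients are $p$-automatic modulo every power of $p$, which extends a theorem of Christol from bounded to unbounded solutions.
\end{abstract}

\section{Introduction}

Some fifty years ago, B.~Dwork began to measure the denominators of power series that solve $p$-adic differential equations \cite{Dw}. He found that when all solutions converge on the open unit disc, their coefficients grow at most like a power of the index. He and P.~Robba made this bound effective \cite{DR}. The subject was taken up again in the 2000's by Y.~Andr\'e \cite{An} and by B.~Chiarellotto and N.~Tsuzuki \cite{CT}, who proposed that the exponent of growth is governed by the slopes of Frobenius. After work of T.~Nakagawa \cite{Na}, this was established by S.~Ohkubo \cite{Oh1,Oh2}. The exponent is therefore understood. It does not tell us \emph{where} the denominators occur, and so it leaves open the problem of describing the Newton polygon of a solution, or equivalently the distribution of its zeros among the circles of the disc. The purpose of this article is to solve this problem over finite extensions of $\Q_p$.

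Let $K$ be such an extension, with uniformizer $\pi$ and valuation $v$ normalized by $v(\pi)=1$. Let $\RR$ be the Robba ring, consisting of the Laurent series over $K$ that converge on some annulus $\rho<|x|<1$, and let $\EE\subset\RR$ be the field of series with bounded coefficients. Fix an integer $q\geq2$. We say that $f=\sum a_nx^n\in\RR$ satisfies a \emph{Frobenius equation} if
\begin{equation}\label{frob}
g_0(x)f(x)+g_1(x)f(x^q)+\cdots+g_r(x)f(x^{q^r})=0
\end{equation}
for some $g_j\in\EE$, not all zero. Solutions of differential equations with a Frobenius structure have this property, with $q$ a power of $p$. For unbounded $f$, put
\[
w_f(m):=\min\{n\geq0 : v(a_n)\leq -m\}.
\]
This is the first index at which $\pi^m$ divides a denominator. By \cite{Oh1}, there is a least $\lambda$ for which $v(a_n)\geq-\lambda\log_qn-O(1)$, and this $\lambda$ is rational. Our first theorem replaces the estimate by an equality.

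\begin{theorem}\label{main}
Let $f\in\RR$ be unbounded and satisfy a Frobenius equation. Then there are integers $d,h\geq1$ and rational numbers $\alpha_i>0$ and $\beta_i$, for $0\leq i<d$, such that
\[
w_f(dm+i)=\alpha_iq^{hm}+\beta_i\qquad\text{for all } m\gg0.
\]
\end{theorem}

\begin{theorem}\label{polygon}
Suppose in addition that $f\in K[[x]]$. Then there are finitely many triples $(d_j,\alpha_j',\beta_j')\in\Z_{>0}\times\Q_{>0}\times\Q$, with $\sum d_j=d$, and an integer $m_0$ with the following property. Apart from finitely many, the sides of the Newton polygon of $f$ are indexed by the pairs $(j,m)$ with $m\geq m_0$, and the side $(j,m)$ accounts for exactly
\[
\alpha_j'q^{hm}+\beta_j'\quad\text{zeros of valuation}\quad\frac{d_j}{\alpha_j'q^{hm}+\beta_j'},
\]
counted with multiplicity. These zeros form at most $d_j$ Galois orbits over $K$.
\end{theorem}

When the $a_n$ have a closed form, one can sometimes find $w_f$ by hand. Here are three examples over $\Q_p$, for an odd prime $p\equiv2 \pmod 3$.
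\[
\begin{array}{|c||c|c|}
\hline
f & w_f(2m) & w_f(2m+1)\\ \hline\hline
\sum_{n\geq1} x^n/n^2 & p^m & p\cdot p^m\\ \hline
\log^2(1-x) & 2p^m & (p+1)p^m\\ \hline
\sum_{n\geq 0} x^n/(3n+1) & (p^{2m}-1)/3 & (2p\cdot p^{2m}-1)/3\\ \hline
\end{array}
\]
In general, iterating (\ref{frob}) writes $a_n$ as a sum of more and more terms of the same size, and the difficulty is to control their cancellation. It is already visible in the second row: the index $p^{m+1}$ would win if $1+\frac12+\cdots+\frac1{p-1}$ were not divisible by $p$.

For equations coming from geometry we can describe \emph{all} the indices at which the denominator is close to maximal, and the leading digits of the coefficients there. Let $\An\subset\EE$ be the closure of $K(x)$ for the Gauss norm. Its members are analytic elements in the sense of Krasner and Dwork.

\begin{theorem}\label{automatic}
Let $q$ be a power of $p$, and let $f=\sum a_nx^n\in\RR$ be unbounded and satisfy a Frobenius equation with coefficients in $\An$. Then there are integers $d,h\geq1$ such that, writing $\ell(n)$ for the number of digits of $n\geq1$ in base $q^h$, the sequence
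\[
b_n:=\pi^{d\,\ell(n)}a_n
\]
is bounded, does not tend to zero, and is $p$-automatic modulo every power of $\pi$.
\end{theorem}

For \emph{bounded} solutions, where no renormalization is needed, automaticity goes back to Christol \cite{Ch2}. See also \cite{DL,RY} for diagonals and \cite{VM} for quantitative results. In Section \ref{diffeq} we check that the three theorems apply to overconvergent $F$-isocrystals on the line, and so to Picard--Fuchs equations at all but finitely many primes.

Formulas of the shape of Theorem \ref{main} have appeared in neighboring settings. Kramer-Miller \cite{KM} obtained them for the ramification breaks of rank one unit-root $F$-isocrystals of geometric origin, by studying Frobenius equations for bounded series. Garoufalidis \cite{Ga} proved that the degree of a $q$-holonomic sequence is a quasi-polynomial, and our Proposition \ref{orders} is an analogue of his theorem. Shallit's theorem on the least words of a regular language \cite{Sh} gives formulas of this shape for automatic sets, but a general equation (\ref{frob}) does not come with an automaton. We use series with well-ordered support as Kedlaya \cite{Ke2} does for Frobenius modules and Roques \cite{Ro} does for Mahler systems.

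\medskip
\noindent\textbf{Overview.} Write $\phi$ for the substitution $x\mapsto x^q$. We treat $f,\phi(f),\phi^2(f),\dots$ together, as the entries of one vector $F$. For a suitable power $\Phi$ of $\phi$, we factor
\[
\pi^{dn}F=P_n\,\Phi^n(G),\qquad P_n=U\,A\,\Phi(A)\cdots\Phi^{n-1}(A),
\]
where $G$ is a fixed vector and $U$ and $A$ are \emph{integral} matrices. A compactness argument shows that the cancellation between $P_n$ and $\Phi^n(G)$ costs only a bounded power of $\pi$. Hence $w_f$ can be read off modulo a fixed power of $\pi$. Over this finite ring, the operator $A\Phi$ has enough periodic vectors once rational exponents are allowed, and the formula follows by comparing leading terms.

Section \ref{matrices} constructs the $P_n$, and Section \ref{finite} studies such products over a finite ring. Section \ref{growth} bounds the cancellation. Theorems \ref{main} and \ref{polygon} are proved in Section \ref{newton}, and Theorem \ref{automatic} in Section \ref{automaton}. Section \ref{diffeq} contains the application to differential equations and examples showing that the hypotheses are needed.

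\section{The matrices $P_n$}\label{matrices}

\textbf{Notation.} Let $\OO$ be the ring of integers of $K$ and $k$ its residue field. For a series $g$, or a matrix of series, $g[i]$ is the coefficient of $x^i$. The valuation of a matrix is the least valuation of an entry. Thus $g\in\RR$ if and only if $v(g[i])+si\to\infty$ as $|i|\to\infty$, for all small enough $s>0$. In particular, $g[i]\to0$ as $i\to-\infty$. The ring $\EE$ is a field, with the discrete valuation $v(g)=\min_iv(g[i])$ (see \cite[\S15.1]{Ke1}). Its elements of valuation $\geq0$ reduce modulo $\pi^N$ to elements of $(\OO/\pi^N)((x))$. The map $\phi$ is $K$-linear and preserves $v$.

For an integer $Q\geq2$, the Cartier operators in base $Q$ are defined by $\Lambda_j(g)[i]=g[j+iQ]$ for $0\leq j<Q$. They preserve $\RR$ and $\EE$, and satisfy $\Lambda_j\big(g(x)f(x^Q)\big)=\Lambda_j(g)f$.

\begin{lemma}\label{periodic}
An element of $\EE$ lies in $\An$ if and only if its coefficients $g[i]$ are eventually periodic, as $i\to+\infty$, modulo every power of $\pi$. In particular, the field $\An$ is stable under $\phi$ and the Cartier operators.
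\end{lemma}

\begin{proof}
Eventual periodicity modulo $\pi^N$ means that $(1-x^M)g$ is congruent to a Laurent polynomial for some $M\geq1$. This gives one direction. For the other, it is enough to treat $g=1/P$ with $P\in\OO[x]$ not divisible by $\pi$. The ring $\OO[x]/(\pi^N,P)$ is finite, so two powers of $x$ agree in it. Hence $P$ divides some $x^a(1-x^M)$ modulo $\pi^N$.
\end{proof}

From now on, $\FF$ is one of the fields $\EE$ and $\An$, \emph{the second being allowed only when $q$ is a power of $p$}. Its valuation ring is $\OO_\FF$. We fix a nonzero $f=\sum a_nx^n\in\RR$ satisfying an equation (\ref{frob}) with coefficients in $\FF$, take the order $r\geq1$ of this equation as small as possible, and put
\[
F:=\big(f,\phi(f),\dots,\phi^{r-1}(f)\big)^t.
\]
The entries of $F$ are linearly independent over $\FF$. The goal of this section is the following factorization.

\begin{propn}\label{factor}
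There are integers $h\geq1$, $d$ and $e\geq0$, matrices $U,A\in M_r(\OO_\FF)$, and a vector $G\in\RR^r$ whose entries are linearly independent over $\FF$, with the following property. Put $\Phi:=\phi^h$ and $P_n:=UA\,\Phi(A)\cdots\Phi^{n-1}(A)$, so that $P_0=U$. Then for all $n\geq0$,
\[
\pi^{dn}F=P_n\,\Phi^n(G)\qquad\text{and}\qquad v(P_n)\leq e.
\]
\end{propn}

We need a standard piece of slope theory (cf.\ \cite[Ch.~14]{Ke1}), and include its proof since $\FF$ is not complete.

\begin{lemma}[Lattice Lemma]\label{lattice}
Let $T$ be an injective $\phi$-semilinear endomorphism of $\FF^r$. There are integers $h\geq1$ and $d$ and an $\OO_\FF$-lattice $\LL\subset\FF^r$ such that $S:=\pi^dT^h$ satisfies $S\LL\subset\LL$ and $S^n\LL\not\subset\pi\LL$ for all $n$.
\end{lemma}

\begin{proof}
Let $y\neq0$, and let $T^my=\sum_{i<m}c_iT^iy$ be the first linear relation among $y,Ty,\dots$. The $c_i$ are not all zero. Put
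\[
s=s(y):=\max_{i<m}\frac{-v(c_i)}{m-i}\in\Q.
\]
We claim that $v(T^ny)=-ns+O(1)$.

Work in the twisted polynomial ring over $\FF$ in which $Tg=\phi(g)T$. Define the weight of $\sum g_iT^i$ as $\min_i(v(g_i)-is)$, and call an index dominant if it attains this minimum. In a product of nonzero polynomials, the least dominant indices add, and so do the greatest. The polynomial $P=T^m-\sum c_iT^i$ has weight $-ms$ and at least two dominant indices. Hence every nonzero left multiple of $P$ has at least two dominant indices.

Write $T^n=V_nP+W_n$ with $\deg W_n<m$. If $g$ is the coefficient of $T^{m-1}$ in $W_n$, then $W_{n+1}=TW_n-\phi(g)P$. By induction, $W_n$ has weight at least $-ns$. If the weight were larger, then $V_nP=T^n-W_n$ would be nonzero with only one dominant index. So the weight is $-ns$. Since $T^ny=W_ny$ and $y,\dots,T^{m-1}y$ are linearly independent, the claim follows.

Now let $d/h$ be the largest $s(y)$ as $y$ runs over the standard basis. For these $y$ the vectors $S^ny$, $n\geq0$, are bounded, so they span an $S$-stable lattice $\LL$. If $S^n\LL\subset\pi\LL$ for some $n$, then $S^{nj}y\to0$ as $j\to\infty$ for every $y$. This contradicts the claim for a $y$ with $s(y)=d/h$.
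\end{proof}

\begin{proof}[Proof of Proposition \ref{factor}]
In an equation (\ref{frob}) of minimal order we have $g_r\neq0$. We also have $g_0\neq0$: otherwise, a Cartier operator in base $q$ that does not kill $g_r$ would produce an equation of order $r-1$. Therefore $F=C\phi(F)$ for a companion matrix $C\in\mathrm{GL}_r(\FF)$. The operator $T:=C\phi$ acts on $\FF^r$ and on $\RR^r$, and $TF=F$.

Apply the Lattice Lemma \ref{lattice}. After scaling, $\pi^e\OO_\FF^r\subset\LL\subset\OO_\FF^r$ for some $e\geq0$. Let the columns of $U$ be a basis of $\LL$. Then $S(Uz)=UA\,\Phi(z)$ for some $A\in M_r(\OO_\FF)$, and so $S^n(Uz)=P_n\Phi^n(z)$. Taking $z=G:=U^{-1}F$ gives the factorization. The columns of $P_n$ are the images under $S^n$ of a basis of $\LL$. They do not all lie in $\pi\LL$, so $v(P_n)\leq e$.
\end{proof}

\begin{definition}
Put $Q:=q^h$. For $0\leq i<Q^n$, define $B_{n,i}\in M_r(\OO_\FF)$ by $B_{n,i}[j]:=P_n[i+jQ^n]$, so that
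\[
P_n=\sum_{0\leq i<Q^n}x^i\,\Phi^n(B_{n,i}).
\]
\end{definition}

\begin{observation}\label{obs}
For $z\in\RR^r$ we have $\big(P_n\Phi^n(z)\big)[i+lQ^n]=(B_{n,i}z)[l]$. In particular,
\begin{equation}\label{coeff}
\pi^{dn}F[i+lQ^n]=(B_{n,i}G)[l].
\end{equation}
Since $P_{n+1}=P_n\Phi^n(A)$, we also have, with Cartier operators in base $Q$,
\begin{equation}\label{recursion}
B_{0,0}=U,\qquad B_{n+1,\,i+jQ^n}=\Lambda_j(B_{n,i}A)\quad\text{for }0\leq j<Q.
\end{equation}
\end{observation}

The entries of $U$ and $A$ may have infinitely many negative powers of $x$, and the next lemma controls them. As these entries are integral and lie in $\RR$, we can fix $c\geq1$ such that
\[
i\geq-c\big(v(U[i])+1\big)\quad\text{and}\quad i\geq-c\big(v(A[i])+1\big)\qquad\text{for all } i.
\]
Let $\BB$ be the set of $r\times r$ matrices $B$ of series satisfying $v(B[j])\geq\max(0,-j/c-2)$ for all $j$. It is contained in $M_r(\EE)$. Since $\OO$ is compact, $\BB$ is sequentially compact for coefficientwise convergence.

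\begin{lemma}[Truncation Lemma]\label{truncation}
All the $B_{n,i}$ lie in $\BB$. For any integers $L$ and $N$, there is a vector $G_0$ of Laurent polynomials over $K$ such that
\[
v\big((BG)[l]-(BG_0)[l]\big)\geq N\qquad\text{for all } B\in\BB \text{ and all } l\leq L.
\]
In particular, $B\mapsto(BG)[l]$ is continuous on $\BB$ for each $l$.
\end{lemma}

\begin{proof}
The coefficient $P_n[i]$ is a convergent sum of products $U[i']A[i_0]\cdots A[i_{n-1}]$ with $i=i'+\sum i_\nu Q^\nu$. Let $V$ be the sum of the valuations of the factors in such a product. Each of these valuations lies between $0$ and $V$, so
\[
i\geq-c(V+1)(1+1+Q+\cdots+Q^{n-1})\geq-c(V+1)Q^n.
\]
Hence $v(P_n[i])\geq-i/(cQ^n)-1$. This gives $v(B_{n,i}[j])\geq-(j+1)/c-1\geq-j/c-2$, so $B_{n,i}\in\BB$.

For $B\in\BB$ and $l\leq L$, the $j$th term of $(BG)[l]=\sum_jB[l-j]G[j]$ has valuation at least
\[
\max\big(0,(j-L)/c-2\big)+v(G[j]).
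\]
This bound does not depend on $B$ or $l$, and it tends to infinity with $|j|$ because $G\in\RR^r$. So we can take $G_0=\sum_{|j|\leq J}G[j]x^j$ with $J$ large.
\end{proof}

\section{Orders of vanishing over a finite ring}\label{finite}

In this section, $R=\OO/\pi^N$ for some $N\geq1$, and $\Phi$ is the $R$-linear substitution $x\mapsto x^Q$. For a nonzero series $s$, let $\ord s$ be the least exponent with a nonzero coefficient. We will prove:

\begin{propn}[Order Proposition]\label{orders}
Let $A$ be a square matrix, $u$ a row vector and $y$ a column vector over $R((x))$. Put
\[
s_n:=u\,A\,\Phi(A)\cdots\Phi^{n-1}(A)\,\Phi^n(y).
\]
There is an integer $b\geq1$ such that on each residue class of $n$ modulo $b$, either $s_n=0$ for all large $n$, or there are $\alpha,\beta\in\Q$ with $\ord s_n=\alpha Q^n+\beta$ for all large $n$.
\end{propn}

Let $\HH$ be the ring of Hahn series over $R$, that is, of formal sums $\sum_{i\in\Q}g[i]x^i$ with well-ordered support. Then $\Phi$ is an automorphism of $\HH$. The quotient $\HH_k:=\HH/\pi\HH$ is the field of Hahn series over $k$. As $\pi$ is nilpotent, finitely generated $\HH$-modules have finite length. If $S$ is a $\Phi$-semilinear endomorphism of an $\HH$-module, we call a vector \emph{periodic} if it is fixed by $S^b$ for some $b\geq1$.

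\begin{lemma}[Eigenvector Lemma]\label{eigen}
A nonzero finite-dimensional $\HH_k$-vector space with an injective $\Phi$-semilinear endomorphism $S$ contains a nonzero periodic vector.
\end{lemma}

\begin{proof}
We may replace $k$ by a finite extension $k'$, extending $\Phi$ and $S$ linearly over $k'$: the components of a periodic vector with respect to a basis of $k'/k$ are periodic. Since $k'^\times$ is finite, it suffices to find $\xi\neq0$ and $\gamma\in k'^\times$ with $\gamma S\xi=\xi$.

Take $y\neq0$, and let $S^my=\sum_{i<m}c_iS^iy$ be the first linear relation among its iterates. For $\xi=\sum_{i<m}z_iS^iy$ and $z:=z_{m-1}$, the equation $\gamma S\xi=\xi$ reads
\[
z_0=\gamma c_0\Phi(z),\qquad z_i=\gamma\Phi(z_{i-1})+\gamma c_i\Phi(z)\quad(1\leq i<m).
\]
After eliminating $z_0,\dots,z_{m-2}$, we need a nonzero solution of
\[
z=\sum_{j=1}^m\gamma^jg_j\Phi^j(z),\qquad g_j:=\Phi^{j-1}(c_{m-j}).
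\]
The $g_j$ are not all zero, because $S$ is injective. Let $\mu$ be the largest of the numbers $-\ord(g_j)/(Q^j-1)$, and put $z=x^\mu z'$ and $g_j'=x^{(Q^j-1)\mu}g_j$. The equation becomes
\[
z'=\Theta(z'):=\sum_{j=1}^m\gamma^jg_j'\Phi^j(z').
\]
All $g_j'$ have order $\geq0$, and at least one has order $0$. So we can choose $\gamma\neq0$ in a finite extension of $k$ with $\sum_j\gamma^jg_j'[0]=1$. Then $\delta:=\Theta(1)-1$ is zero or has positive order. On series of positive order, $\Theta$ multiplies the order by at least $Q$. Hence $z'=1+\sum_{n\geq0}\Theta^n(\delta)$ converges, and it is a nonzero solution.
\end{proof}

The next lemma is a version over $R$ of the fact that a Mahler system becomes constant over the Hahn series \cite{Ro}.

\begin{lemma}[Spanning Lemma]\label{span}
An $\HH$-module $M$ of finite length with a bijective $\Phi$-semilinear endomorphism $S$ is spanned by periodic vectors.
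\end{lemma}

\begin{proof}
We first note that for $b\geq1$, every $g\in\HH$ can be written as
\begin{equation}\label{cob}
g=g[0]+\Phi^b(z)-z\qquad\text{with } z\in\HH.
\end{equation}
Indeed, let $g^+$ and $g^-$ be the parts of $g$ with positive and negative exponents, and take
\[
z=\sum_{n\geq1}\Phi^{-bn}(g^-)-\sum_{n\geq0}\Phi^{bn}(g^+).
\]
In the second sum the orders tend to infinity. In the first sum all exponents are negative, and for each $i<0$ only finitely many summands have an exponent $\leq i$. So both sums are Hahn series.

Let $M'\subset M$ be the span of the periodic vectors. It is generated by finitely many of them, say $\xi_1,\dots,\xi_t$. We have $SM'=M'$, so $S$ is bijective on $M/M'$. Suppose that $M/M'\neq0$. The Eigenvector Lemma \ref{eigen}, applied to the kernel of $\pi$ on $M/M'$, gives $\xi\in M\setminus M'$ and $b\geq1$ with
\[
S^b\xi-\xi=\sum_jg_j\xi_j,\qquad g_j\in\HH.
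\]
We may take $b$ so divisible that $S^b$ fixes every $\xi_j$. Write $g_j=g_j[0]+\Phi^b(z_j)-z_j$ as in (\ref{cob}), and put $\xi':=\xi-\sum z_j\xi_j$. Then $S^b\xi'=\xi'+\eta$, where $\eta=\sum g_j[0]\xi_j$ is fixed by $S^b$. Thus $S^{bn}\xi'=\xi'+n\eta$, which equals $\xi'$ for $n=\#R$. So $\xi'$ is periodic and does not lie in $M'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orders}]
Let $S:=A\Phi$ act on $\HH^r$, where $r$ is the size of $A$, so that $s_n=u\,S^ny$. Since $\Phi$ is bijective, the kernels and images of the powers of $S$ are submodules. By Fitting's lemma, $\HH^r=\ker S^{n_0}\oplus\operatorname{im}S^{n_0}$ for some $n_0$, and $S$ is bijective on the second summand. By the Spanning Lemma \ref{span}, we can write $y$ as a finite sum
\[
y=y_0+\sum_jt_j\xi_j,\qquad S^{n_0}y_0=0,\quad S^b\xi_j=\xi_j,\quad t_j\in\HH.
\]
Fix a residue class modulo $b$. For $n\geq n_0$ in this class, $u_j:=u\,S^n\xi_j$ does not depend on $n$, and
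\[
s_n=\sum_ju_j\Phi^n(t_j)=\sum_{\alpha\in X,\ \beta\in Y}\kappa(\alpha,\beta)\,x^{\alpha Q^n+\beta},\qquad \kappa(\alpha,\beta):=\sum_jt_j[\alpha]\,u_j[\beta].
\]
Here $X$ and $Y$ are the unions of the supports of the $t_j$ and of the $u_j$. Both are well-ordered.

If $\kappa$ vanishes identically, then $s_n=0$. Otherwise, let $(\alpha,\beta)$ be the lexicographically least pair with $\kappa(\alpha,\beta)\neq0$. Any other such pair with first entry $\alpha$ contributes a larger exponent. A pair with larger first entry contributes an exponent at least $\alpha^+Q^n+\min Y$, where $\alpha^+$ is the successor of $\alpha$ in $X$. For large $n$ this also exceeds $\alpha Q^n+\beta$. Hence $\ord s_n=\alpha Q^n+\beta$.
\end{proof}

\section{Growth properties of the coefficients}\label{growth}

We return to the notation of Section \ref{matrices}. The following proposition shows that $d/h$ is the true rate of growth, and that this rate is attained at \emph{every} scale. In our setting it contains the theorem of \cite{Oh1} quoted in the introduction.

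\begin{propn}[Growth Proposition]\label{exact}
There are integers $L,N\geq1$ such that for every $n\geq0$:
\begin{enumerate}
\item[(1)] $v(\pi^{dn}a_m)\geq-N$ for all $m<Q^n$;
\item[(2)] $v(\pi^{dn}a_m)<N$ for some $m<LQ^n$.
\end{enumerate}
\end{propn}

When $\FF=\An$, we need one more lemma. Its proof is the usual argument with Cartier operators, as in \cite{DL,RY}.

\begin{lemma}[Finiteness Lemma]\label{states}
Let $\FF=\An$. For every $N\geq1$, the matrices $B_{n,i}$ take only finitely many values modulo $\pi^N$.
\end{lemma}

\begin{proof}
We work modulo $\pi^N$. By Lemma \ref{periodic}, there is an $M\geq1$ such that $gU$ and $gA$ are Laurent polynomials, where $g:=(1-x^M)^{p^N}$. As $Q$ is a power of $p$, we have $(1-x^M)^Q\equiv1-x^{MQ}\pmod p$, and so $g^Q\equiv\Phi(g)\pmod{p^N}$. Therefore, for any $B$,
\[
g\,\Lambda_j(BA)=\Lambda_j\big(\Phi(g)BA\big)=\Lambda_j\big(gB\cdot g^{Q-1}A\big).
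\]
Choose an integer $D$ such that all exponents of $gU$ and $g^{Q-1}A$ lie in $[-D,D]$. The operator $\Lambda_j$ sends Laurent polynomials with exponents in $[-2D,2D]$ to Laurent polynomials with exponents in $[-D,D]$. By (\ref{recursion}) and induction, every $gB_{n,i}$ has its exponents in $[-D,D]$. There are finitely many such matrices, and $g$ is invertible in $(\OO/\pi^N)((x))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
By the Truncation Lemma \ref{truncation}, the vectors $(BG)[l]$ with $B\in\BB$ and $l\leq0$ are bounded. With (\ref{coeff}), this proves (1) for all large $N$.

For (2), apply the Order Proposition \ref{orders} over $\OO/\pi^{e+1}$ to each entry of $P_n$. Since $P_n\not\equiv0\pmod{\pi^{e+1}}$, there is an integer $L_0\geq1$ such that every $P_n$ has a coefficient of valuation $\leq e$ at an index less than $L_0Q^n$. So for each $n$, one of the matrices $B_{n,i}$, which we call $B_n$, has a coefficient of valuation $\leq e$ at an index $j<L_0$. As $B_n\in\BB$, this index lies in the fixed finite range $-c(e+2)\leq j<L_0$.

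We claim that for some $\nu\geq1$ and all $n$, there is an $m<\nu Q^n$ with $v(\pi^{dn}F[m])<\nu$. Suppose not. By (\ref{coeff}), for every $\nu$ there is then an $n_\nu$ with
\[
v\big((B_{n_\nu}G)[l]\big)\geq\nu\qquad\text{for all } l<\nu.
\]
Pass to a subsequence along which $B_{n_\nu}$ converges to some $B\in\BB$. Then $B\neq0$ by the previous paragraph, and $BG=0$ by the Truncation Lemma \ref{truncation}.

The entries of $B$ lie in $\FF$. This is clear if $\FF=\EE$. If $\FF=\An$, the Finiteness Lemma \ref{states} shows that modulo any given power of $\pi$, one value is taken by infinitely many terms of the subsequence. So $B$ is congruent to one of them, and Lemma \ref{periodic} applies.

A nonzero row of $B$ is now a linear relation over $\FF$ among the entries of $G$. This contradicts Proposition \ref{factor} and proves the claim. Finally, a nonzero entry of $F[m]$ is a coefficient $a_{m/q^j}$ of $f$, and $m<\nu Q^n$ implies $m/q^j<\nu Q^n$. So (2) holds whenever $L,N\geq\nu$.
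\end{proof}

\begin{corollary}\label{positive}
If $f$ is unbounded, then $d\geq1$.
\end{corollary}

\begin{proof}
If $d\leq0$, then (1) gives $v(a_m)\geq-N$ for all $m$.
\end{proof}

\section{The function $w_f$ and the Newton polygon}\label{newton}

In this section, $f$ is unbounded and $\FF=\EE$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t$ with $0\leq t<d$. The coefficients $a_m$ with $m<0$ are bounded. So for large $n$, the number $w_f(dn+t)$ is the least $m\in\Z$ with
\begin{equation}\label{threshold}
v(\pi^{dn}a_m)\leq-t.
\end{equation}
Let $L$ and $N$ be as in the Growth Proposition \ref{exact}. Choose $n_1\geq0$ with $N-dn_1\leq-t$, and put $L':=LQ^{n_1}$. Part (2), applied to $n+n_1$, shows that some $m<L'Q^n$ satisfies (\ref{threshold}).

Let $G_0$ be given by the Truncation Lemma \ref{truncation} for the pair $(L',1-t)$. Choose $t'\geq t$ such that $y:=\pi^{t'}G_0$ is integral, and let $u$ be the first row of $U$. Form the series $s_n$ of the Order Proposition \ref{orders} from $u$, $A$ and $y$ over the ring $\OO/\pi^{t'-t+1}$. It is the first entry of $P_n\Phi^n(y)$. By Observation \ref{obs},
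\[
s_n[m]\equiv\pi^{t'+dn}a_m\pmod{\pi^{t'-t+1}}\qquad\text{for all } m<L'Q^n.
\]
In this range, (\ref{threshold}) is thus equivalent to $s_n[m]\neq0$. Hence for large $n$ we have $s_n\neq0$ and
\[
w_f(dn+t)=\ord s_n.
\]
The Order Proposition gives a period $b$, which we may take to be the same for all $t$. For $0\leq\rho<b$ and large $m$, it yields
\[
w_f(bdm+d\rho+t)=\alpha Q^\rho\cdot Q^{bm}+\beta,
\]
with $\alpha,\beta\in\Q$ depending only on $\rho$ and $t$. We have $\alpha>0$ because $w_f$ tends to infinity. This is the theorem, with $(bd,bh)$ in place of $(d,h)$.
\end{proof}

For the rest of this section, $d$ and $h$ are as in Theorem \ref{main}. The number $\lambda(f):=d/h$ is determined by $f$, since $w_f(m)$ lies between two positive multiples of $q^{m/\lambda(f)}$ for large $m$. For bounded $f$, put $\lambda(f):=0$.

\begin{proof}[Proof of Theorem \ref{polygon}]
Write $w=w_f$. The series $f$ is unbounded and converges on the open unit disc, so its Newton polygon has infinitely many sides, all of negative slope. For $s>0$, the map $m\mapsto w(m)$ is a bijection from the integers minimizing $sw(m)-m$ to the indices minimizing $v(a_n)+sn$, with inverse $n\mapsto-v(a_n)$. The vertices are therefore the points $(w(m),-m)$ for which $m$ is the unique minimizer for some $s>0$. This condition is
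\begin{equation}\label{vertex}
\max_{j\geq1}\frac{w(m)-w(m-j)}{j}\ <\ \min_{j\geq1}\frac{w(m+j)-w(m)}{j}.
\end{equation}

For large $m$, both extrema are attained with $j\leq J$, for a $J$ independent of $m$. Indeed, by Theorem \ref{main}, both quotients with $j=d$ are asymptotic to positive constant multiples of $w(m)$. The $j$th quotient on the left is at most $w(m)/j$. The $j$th quotient on the right is at least $(c'q^{hj/d}-1)w(m)/j$ for a constant $c'>0$.

So (\ref{vertex}) is a conjunction of $J^2$ inequalities. For $m=dn+i$ with $i$ fixed, each of them has the form $\alpha q^{hn}+\beta>0$, and so is either true for all large $n$ or false for all large $n$. Hence for large $m$, whether $(w(m),-m)$ is a vertex depends only on $m$ modulo $d$.

Let the $d_j$ be the gaps between consecutive such $m$ over one period. The side joining the vertices of $m$ and $m+d_j$ accounts for $w(m+d_j)-w(m)$ zeros of equal valuation, and these valuations sum to $d_j$. Theorem \ref{main} gives this number of zeros the stated form. The valuations in one Galois orbit sum to a positive integer, so there are at most $d_j$ orbits.
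\end{proof}

The formula is also uniform in finite-dimensional families.

\begin{corollary}\label{shapes}
Let $V\subset\RR$ be a finite-dimensional $K$-vector space whose elements satisfy Frobenius equations. There are finitely many functions $w_1,\dots,w_t$ such that every unbounded $f\in V$ satisfies $w_f(m)=w_j(m+a)$ for some $j$, some $a\in\Z$, and all large $m$.
\end{corollary}

\begin{proof}
For $\lambda\geq0$, we have $\lambda(f)\leq\lambda$ if and only if $v(f[n])+\lambda\log_q(n+1)$ is bounded below for $n\geq0$. So these $f$ form a subspace $V_\lambda$, and $\lambda(f)$ takes finitely many values on $V$. Fix a positive value $\lambda$. Let $V'$ be the subspace on which $\lambda(f)<\lambda$, and let $W$ be a complement of $V'$ in $V_\lambda$, with the maximum norm for some basis.

Let $f\in W$ be nonzero, so that $w_f(m)\leq Cq^{m/\lambda}$ for some $C$ and all large $m$. Suppose that $g$ is the sum of an element of $V'$ and a sufficiently small element of $W$. Then for large $m$, we have $v(g[n])>-m$ for all $0\leq n\leq Cq^{m/\lambda}$. Hence $w_{f+g}(m)=w_f(m)$ for large $m$. The unit sphere of $W$ is compact, and multiplying $f$ by $\pi^a$ replaces $w_f(m)$ by $w_f(m+a)$. The corollary follows.
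\end{proof}

\section{The renormalized coefficients $b_n$}\label{automaton}

A sequence with values in a finite set is \emph{$Q$-automatic} if a finite automaton computes its $m$th term from the digits of $m$ in base $Q$. This notion does not depend on the direction of reading or on the treatment of leading zeros. When $Q$ is a power of $p$, it is the same as being $p$-automatic. See \cite[Chs.~5 and 6]{AS}.

\begin{proof}[Proof of Theorem \ref{automatic}]
Take $\FF=\An$, and let $d$ and $h$ be as in Proposition \ref{factor}. By Corollary \ref{positive}, $d\geq1$. The sequence $b_m=\pi^{d\ell(m)}a_m$ is bounded by part (1) of the Growth Proposition \ref{exact}. Part (2) gives indices $m_n<LQ^n$ with $v(a_{m_n})<N-dn$. These indices tend to $+\infty$, and $\ell(m_n)\leq n+\ell(L)$. So $v(b_{m_n})<N+d\ell(L)$, and $b_m$ does not tend to zero.

Now fix an integer $N_1$, and let $G_0$ be given by the Truncation Lemma \ref{truncation} for the pair $(0,N_1)$. By (\ref{coeff}), $b_m$ is congruent modulo $\pi^{N_1}$ to the first entry of
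\[
\big(B_{\ell(m),m}\,G_0\big)[0].
\]
For $N_2$ large, this residue depends only on $B_{\ell(m),m}$ modulo $\pi^{N_2}$.

Take as states the residues of the $B_{n,i}$ modulo $\pi^{N_2}$. There are finitely many by the Finiteness Lemma \ref{states}. Start at $U$, and move from $B$ to $\Lambda_j(BA)$ on reading the digit $j$. By (\ref{recursion}), reading the digits of $m$ from the least significant one leads to the state $B_{\ell(m),m}$, which determines $b_m$ modulo $\pi^{N_1}$.
\end{proof}

An unbounded series cannot be reduced modulo $\pi$. The theorem provides a substitute for the reduction.

\begin{corollary}
In the situation of Theorem \ref{automatic}, let $t=\liminf v(b_n)$, and choose $n_0\geq1$ such that $v(b_n)\geq t$ for $n\geq n_0$. The reduction of $\sum_{n\geq n_0}\pi^{-t}b_nx^n$ modulo $\pi$ is algebraic over $k(x)$ and is not a polynomial.
\end{corollary}

\begin{proof}
Its coefficients are $p$-automatic, and infinitely many are nonzero. By Christol's theorem (\cite{Ch1}, \cite[Ch.~12]{AS}), a power series over a finite field of characteristic $p$ is algebraic if and only if its coefficients are $p$-automatic.
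\end{proof}

\section{Differential equations}\label{diffeq}

Let $q$ be a power of $p$ and put $\theta=x\frac{d}{dx}$. Extend $\theta$ and $\phi$ to $\RR[\log x]$ by $\theta(\log x)=1$ and $\phi(\log x)=q\log x$. A \emph{Frobenius structure} over $\FF$ for a system $\theta Y=MY$, with $M\in M_r(\EE)$, is a matrix $H\in\mathrm{GL}_r(\FF)$ such that
\[
\theta H=MH-qH\phi(M).
\]
Over $\EE$, nothing is lost by using our $\phi$. A Frobenius structure for any other lift of Frobenius can be iterated until it is $K$-linear, and then transported to $\phi$ by Taylor's formula \cite[\S17.3]{Ke1}.

\begin{theorem}\label{ode}
Suppose that $\theta Y=MY$ has a Frobenius structure over $\FF$. Let $V\subset\RR$ be the $K$-span of the entries of all $Y_i$, where $Y=\sum_iY_i\log^ix$ runs over the solutions in $\RR[\log x]^r$. Then $V$ is finite-dimensional, and every $f\in V$ satisfies a Frobenius equation with coefficients in $\FF$. Thus Theorems \ref{main} and \ref{polygon} and Corollary \ref{shapes} apply to the unbounded elements of $V$, and so does Theorem \ref{automatic} when $\FF=\An$.
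\end{theorem}

\begin{proof}
The ring $\RR[\log x]$ is a domain whose fraction field has field of constants $K$. So the solutions form a space of dimension at most $r$, and $V$ is finite-dimensional. If $Y$ is a solution, then so is $Z:=H\phi(Y)$. Comparing coefficients of $\log^ix$ gives $\phi(Y_i)=q^{-i}H^{-1}Z_i$. Hence the $\FF$-span of $V$ is stable under $\phi$. It is finite-dimensional, so $f,\phi(f),\phi^2(f),\dots$ are linearly dependent over $\FF$.
\end{proof}

\begin{remark}
The overconvergent functions on a dense open subset of the affine line over $k$ lie in $\An$. So the differential system of an overconvergent $F$-isocrystal on such a set has a Frobenius structure over $\An$. This includes Picard--Fuchs equations over number fields at all but finitely many primes; see \cite[Ch.~22]{Ke1}. On an arbitrary curve over $k$, an overconvergent $F$-isocrystal gives a Frobenius structure over $\EE$ in any coordinate on the residue disc of a rational point, so Theorems \ref{main} and \ref{polygon} apply there as well.
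\end{remark}

\begin{remark}
Theorems \ref{main} and \ref{polygon} allow any $q\geq2$. They therefore hold for every unbounded Mahler function over $K$ that converges on the open unit disc. By \cite{Be}, this includes the generating series of every unbounded $q$-regular sequence with values in $K$.
\end{remark}

\begin{remark}
The Frobenius structure cannot be dropped. Let $a\in\Z_p$ be an irrational algebraic number. The series $f=\sum_{n\geq0}x^n/(n-a)$ satisfies $(\theta-a)f=1/(1-x)$, and it has logarithmic growth by Liouville's inequality. Here $w_f(m)$ is the least nonnegative residue of $a$ modulo $p^m$. A formula $w_f(dm)=\alpha p^{hm}+\beta$ would give $a=\beta\in\Q$ in the $p$-adic limit.
\end{remark}

\begin{remark}
Some condition on the residue field is needed too. Let $K$ be the completion of $\Q_p(t)$ for the Gauss norm, and consider Lech's sequence $c_m=(1+t)^m-t^m-1$ \cite{Le}. For $\gamma\in K$, the series $g=\sum_m(\gamma/p)^mx^{p^m}$ satisfies $g(x)=x+(\gamma/p)g(x^p)$. So $f=\sum_mc_mp^{-m}x^{p^m}$ satisfies an equation (\ref{frob}) over $K(x)$. For $m\geq2$, we have $v(c_m)=1$ if $m$ is a power of $p$, and $v(c_m)=0$ otherwise. Hence for large $m$, we get $w_f(m)=p^{m+1}$ if $m$ is a power of $p$, and $w_f(m)=p^m$ otherwise.
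\end{remark}

Our proofs are not effective. They use an equation of minimal order over $\FF$, and the constants of the Growth Proposition \ref{exact} come from compactness.

\begin{openproblem}
For a Picard--Fuchs equation, bound the period $d$ of Theorem \ref{main}, and the point from which the formula holds, in terms of the equation, the solution and $p$.
\end{openproblem}

\end{document}
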